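\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\R{{\mathbb R}}
\def\q{\bm q}
\def\x{\bm x}
\def\y{\bm y}
\def\n{\bm n}
\def\e{\bm e}
\def\X{\bm X}
\def\H{{\cal H}}
\def\tr{{\sf T}}
\begin{document}

\title{Omni-potential flow from a square root and a linear ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow is \textit{omni-potential} if the map between the particle positions at any two times is the gradient of a convex function. Frisch, Podvigina, Villone and Zheligovsky showed that such flows need not be of Zeldovich type. Using a formal WKB series, they also obtained local two-dimensional ones with arbitrary smooth initial velocity. We give short proofs of both results. Global polynomial examples in every dimension are read off from the Hessian of one square root. In two dimensions, one application of the chain rule turns omni-potentiality into a linear ordinary differential equation with a bounded operator coefficient. The solutions are exact and smooth, and no asymptotic expansion is involved.
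\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Cosmological reconstruction tries to find out, from the present distribution of matter, where each mass element started. When the map from initial to present positions is the gradient of a convex function, it is the optimal transport for the quadratic cost \cite{brenier}, and so can be computed from the two mass distributions \cite{nature}. This happens, until trajectories cross, in the Zeldovich approximation \cite{zeldovich}, where the particle starting at $\q$ is found at $\q+t\nabla\varphi_0(\q)$ at time $t$.

In a Zeldovich flow the map between \textit{any} two times is such a gradient. Frisch, Podvigina, Villone and Zheligovsky \cite{fpvz} named this property omni-potentiality. It is shared by the \textit{Zeldovich-type} flows, whose Lagrangian maps are the gradients of
\begin{equation}
\Phi(\q,t)=\mu(t)\frac{|\q|^2}{2}+\eta(t)\varphi_0(\q).
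\label{zel}
\end{equation}
Are there others, and how many? The answer of Ref.~\cite{fpvz} has two parts, which we prove in the following form. Here $\H$ denotes the Hessian and ``smooth'' means $C^\infty$.

\medskip
\noindent\textbf{Theorem.} (A) \textit{In every dimension $d\ge2$ there are convex polynomials $P_n$ of degree $2n$, $n\ge2$, such that}
\begin{equation}
\Phi(\q,t)=\frac{|\q|^2}{2}+\sum_{n=2}^N\mu_n(t)P_n(\q)
\label{flowA}
\end{equation}
\textit{defines an omni-potential flow in all of $\R^d$, for any $N$ and any smooth $\mu_n\ge0$ with $\mu_n(0)=0$. These include flows that are not of Zeldovich type, not spherically symmetric, and not products of lower-dimensional flows.}

(B) \textit{Let $\varphi_0$ be smooth near $\q_0\in\R^2$, and let $\H(\varphi_0)$ have distinct eigenvalues at $\q_0$. There is a smooth function $\Psi$ such that}
\begin{equation}
\Phi(\q,t)=\frac{|\q|^2}{2}+t\varphi_0(\q)+t^2\Psi(\q)
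\label{flowB}
\end{equation}
\textit{defines, on a disk around $\q_0$ and for short times, an omni-potential flow that is not of Zeldovich type. Its initial velocity is $\nabla\varphi_0$.}
\medskip

In Ref.~\cite{fpvz}, the examples for (A) are homogeneous polynomials, found by solving for their coefficients separately for $d=2$, for $d=3$ and, in degrees four and six, for general $d$. Part (B) is obtained there under the same hypothesis on the eigenvalues and is likewise local. The argument uses a WKB series, with an eikonal equation and an infinite hierarchy of transport equations, and leaves the convergence of the series open.

The equation behind (B) is known in other subjects, and we do not claim its solvability as new. It is a linear hyperbolic equation in two variables, classically solved as a Goursat problem by successive approximations \cite{courant}. It governs the entropies of pairs of conservation laws \cite{lax,conlonliu} and commuting Hamiltonians of hydrodynamic type \cite{tsarev}. The closest treatments are those of Jenssen and Kogan \cite{jk} and of Chen, J\"ungel and Zhang \cite{cjz}. They derive a coupled first-order system for the diagonal entries of the Hessian in a prescribed frame, solve it by Darboux's theorem or as a Goursat problem, and integrate twice to recover the function. We keep the classical characteristic coordinates but work with $\Psi$ itself. It obeys a single linear ordinary differential equation (ODE), which gives existence, uniqueness and smoothness at once. No existence theorem for partial differential equations is used.

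In Section~\ref{s:crit} we rederive the commutation criterion of Ref.~\cite{fpvz}. Part (A) is proved in Section~\ref{s:ex} and part (B) in Section~\ref{s:ode}. The rest is not needed for the theorem: Section~\ref{s:concl} shows that (B) fails in three dimensions, and the Appendix recovers the even homogeneous polynomials of Ref.~\cite{fpvz} from one formula.

\section{Criteria for omni-potentiality and for non-triviality}
\label{s:crit}

Let $U$ be $\R^d$ or an open ball, and let $\Phi(\q,t)$ be smooth on $\overline U\times[0,T]$, with $\Phi(\q,0)=|\q|^2/2$. Put $\X_t=\nabla\Phi(\cdot,t)$, $H_t=\H(\Phi(\cdot,t))$ and $U_t=\X_t(U)$. The flow is \textit{omni-potential} if each $\X_t$ is a diffeomorphism onto $U_t$ and, for $t\le\tau$, the map $\X_\tau\circ\X_t^{-1}$ is the gradient of a convex function on $U_t$.

\subsection{Commuting Hessians}
\label{sub:comm}

Suppose that all $H_t$ are positive definite and all $U_t$ are convex. Then $\X_t$ is strictly monotone, hence a diffeomorphism onto $U_t$. The Jacobian matrix of $\X_\tau\circ\X_t^{-1}$ at $\X_t(\q)$ is
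\[
H_\tau(\q)H_t(\q)^{-1}.
\]
It is symmetric exactly when the two Hessians commute, and it is then positive definite. A map with symmetric positive definite Jacobian on a convex set is the gradient of a convex function. Thus \textit{the flow is omni-potential if and only if, for each $\q$, the matrices $H_t(\q)$ commute.} The ``only if'' part does not use the two suppositions.

The suppositions hold in the two cases we need.

(i) $U=\R^d$ and $H_t\ge I$. For every $\x$, the function $\Phi(\q,t)-\x\cdot\q$ attains a minimum, so $U_t=\R^d$.

(ii) $U$ is a ball and $T$ is small. By continuity from $t=0$, $H_t$ stays positive definite on $\overline U$, and the boundary $\X_t(\partial U)$ of $U_t$ keeps positive principal curvatures. Hence $U_t$ is convex.

\subsection{Excluding Zeldovich-type flows}
\label{sub:nontriv}

For a flow of the form \eqref{zel}, even with an added time-dependent translation, the matrix fields $H_t$ span a real vector space of dimension at most two. For the potential $|\q|^2/2+t\varphi+t^2\Psi$, their span contains $I$, $\H(\varphi)$ and $\H(\Psi)$. \textit{This flow is therefore not of Zeldovich type if these three fields are linearly independent over $\R$.}

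\section{Examples of omni-potential flows in any dimension}
\label{s:ex}

Let $B$ be an invertible symmetric matrix and $W=\sqrt{1+\q\cdot B\q}$. Where $W>0$,
\begin{equation}
\H(W)=\frac1W\left(B-\frac{B\q\q^\tr B}{W^2}\right)
=\frac1W\left(B^{-1}+\q\q^\tr\right)^{-1}.
\label{key}
\end{equation}
The second equality is the Sherman--Morrison formula, and is checked by multiplying out. So if we shift $B^{-1}$ by multiples of $I$, the Hessians at a given point all commute.

To get polynomials, fix a diagonal matrix $A$ with distinct positive entries, and take $B^{-1}=A-z^{-1}I$ with $z$ small. Then $W=\sqrt{1-w}$, where
\[
w=\sum_{k\ge0}z^{k+1}\,\q\cdot A^k\q .
\]
Define polynomials $P_n(\q)$ and $r_j(\q)$ by
\[
W=1-\sum_{n\ge1}P_nz^n,\qquad \frac1W=\sum_{j\ge0}r_jz^j .
\]
The leading term of $P_n$ is a positive multiple of $|\q|^{2n}$. Also $r_j\ge0$, since both $w$ (in $z$) and $(1-w)^{-1/2}$ (in $w$) have non-negative Taylor coefficients. With $M=A+\q\q^\tr$, identity \eqref{key} reads $\H(W)=-zW^{-1}(I-zM)^{-1}$. Comparing powers of $z$ gives
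\begin{equation}
\H(P_n)=\sum_{j=0}^{n-1}r_j\,M^{n-1-j}.
\label{hessP}
\end{equation}
At each point these are polynomials, with non-negative coefficients, in one positive definite matrix. Hence the $P_n$ are convex and their Hessians commute. By case (i) of Sec.~\ref{sub:comm}, the flow \eqref{flowA} is omni-potential. (The same goes for infinite sums that may be differentiated termwise.)

For instance, take $\Phi=|\q|^2/2+tP_2+t^2P_3$, where
\begin{align*}
P_2&=\tfrac12\,\q\cdot A\q+\tfrac18|\q|^4,\\
P_3&=\tfrac12\,\q\cdot A^2\q+\tfrac14|\q|^2\,\q\cdot A\q+\tfrac1{16}|\q|^6 .
\end{align*}
The fields $I$, $\H(P_2)$, $\H(P_3)$ have degrees $0$, $2$, $4$, so this flow is not of Zeldovich type. It is not spherically symmetric: as $P_2$ has no cubic terms, the center would be the origin, and $A$ would be scalar. Nor is it a product in any Cartesian frame. Indeed, a subspace invariant under all the matrices $\H(P_2)=M+\frac12|\q|^2I$ is invariant under every $\q\q^\tr$, and so is $\{0\}$ or $\R^d$. This proves (A).

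The geometry underlying this construction is classical. The eigenvalues of $M$ are Jacobi's elliptic coordinates, and its eigenvectors are the normals to a family of confocal quadrics \cite{darboux,moser}.

\section{An ODE approach to two-dimensional omni-potentiality}
\label{s:ode}

Let $S(\q)$ be a smooth field of symmetric $2\times2$ matrices with distinct eigenvalues near $\q_0$. We shall find all smooth $\Psi$ whose Hessian commutes with $S$, and then take $S=\H(\varphi_0)$.

\subsection{Reduction to an ODE}

The two eigendirections of $S$ are smooth orthogonal line fields. By the flow-box theorem, each has a local first integral with non-zero differential. The fields being transversal, these two integrals are coordinates $(u,v)$ near $\q_0$. We let them vanish at $\q_0$ and work on a closed square $J\times J$ centered there. With subscripts denoting derivatives, $\q_u$ and $\q_v$ are orthogonal eigenvectors of $S$.

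Put $h=|\q_v|$ and $\n=\q_v/h$. Since $\n$ is a unit vector, $\n_u$ is orthogonal to it. Thus $\n_u=c\,\q_u$ for a smooth function $c$. For any $\Psi$, the chain rule gives
\begin{equation}
\left(\frac{\Psi_v}{h}\right)_{\!u}=(\n\cdot\nabla\Psi)_u
=c\,\Psi_u+\n\cdot\H(\Psi)\,\q_u .
\label{chain}
\end{equation}
Now $\H(\Psi)$ commutes with $S$ exactly when it is diagonal in the eigenframe, that is, when the last term of \eqref{chain} vanishes. Integrating in $u$, we see that this is equivalent to
\begin{equation}
\Psi_v=h\left(b(v)+\int_0^u c\,\Psi_u\,du'\right)
\label{ode}
\end{equation}
for some function $b$.

The right-hand side differentiates $\Psi$ once in $u$ and integrates once in $u$, so \textit{it loses no derivative}. For every $k\ge1$, the operator
\[
L(v):\ \psi\mapsto h(u,v)\int_0^u c(u',v)\,\psi'(u')\,du'
\]
is therefore bounded on $C^k(J)$. It depends smoothly on $v$ in operator norm, because $v$ enters only through the smooth multipliers $h$ and $c$. Thus \eqref{ode} is the linear ODE
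\[
\frac{d\Psi}{dv}=L(v)\Psi+b(v)\,h(\cdot,v)
\]
in the Banach space $C^k(J)$.

A linear ODE in a Banach space, with smooth coefficients on a compact interval, has a unique solution on that interval for each initial value, and the solution is smooth in the independent variable \cite{dieudonne}. (The $j$th term of the Picard series is at most a constant times $(K|v|)^j/j!$, where $K=\max\|L\|$.) For smooth $b$ and a smooth initial value, the solutions for different $k$ coincide by uniqueness. Hence $\Psi$ is smooth in $(u,v)$. We have shown:

\textit{For any smooth $f$ and $b$ on $J$, equation \eqref{ode} has exactly one smooth solution on $J\times J$ with $\Psi(u,0)=f(u)$. These are all the smooth functions on the square whose Hessian commutes with $S$.}

\subsection{Flows with prescribed initial velocity}

Take $S=\H(\varphi_0)$, $b=0$, and let $f$ range over the polynomials. The solutions $\Psi$ form an infinite-dimensional space, even as germs at $\q_0$. The germs with $\H(\Psi)=\alpha I+\beta\H(\varphi_0)$, where $\alpha$ and $\beta$ are constants, form a space of dimension five: it is spanned by $1$, $q_1$, $q_2$, $|\q|^2$ and $\varphi_0$. Choose $\Psi$ outside this space, and a disk $U$ around $\q_0$ whose closure lies in the coordinate square.

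The Hessians of \eqref{flowB} commute, so the flow is omni-potential for short times by case (ii) of Sec.~\ref{sub:comm}. The field $\H(\varphi_0)$ is not scalar, so $I$, $\H(\varphi_0)$ and $\H(\Psi)$ are independent. By Sec.~\ref{sub:nontriv}, the flow is not of Zeldovich type. This proves (B).

Reference~\cite{fpvz} also formulates the problem with a prescribed smooth invariant $g(\q)$ in place of $\varphi_0$, through the equation $(\partial^2_{11}-\partial^2_{22})\Psi=g\,\partial^2_{12}\Psi$. This is the case
\[
S=\begin{pmatrix}g&1\\1&0\end{pmatrix},
\]
where the eigenvalues are always distinct. Any two solutions whose Hessians, together with $I$, are independent can then serve as $\varphi_0$ and $\Psi$ in \eqref{flowB}.

Finally, if $\H(\varphi_0)$ is scalar on a whole disk, it commutes with everything, and $|\q|^2/2+t\varphi_0+t^2P_2+t^3P_3$ gives a non-Zeldovich-type flow there. So for \textit{every} smooth $\varphi_0$ such flows exist near each point of an open dense set.

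\section{Concluding remarks}
\label{s:concl}

The data $f$ and $b$ in Sec.~\ref{s:ode} are arbitrary, so the rapid oscillations of the WKB construction are not needed. Moreover, no local flow is missed. If a smooth omni-potential flow has initial velocity $\nabla\varphi_0$, differentiating $H_tH_\tau=H_\tau H_t$ at $t=0$ shows that every $H_\tau$ commutes with $\H(\varphi_0)$. Each $\Phi(\cdot,\tau)$ then solves \eqref{ode}.

Whether (B) extends to three dimensions was left open in Ref.~\cite{fpvz}. It does not. The obstruction is an instance of the algebraic constraints studied in Refs.~\cite{conlonliu,jk}, and can be seen directly.

Suppose that on a ball $\H(\varphi_0)$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$ with unit eigenvectors $\e_i$, and that the third derivative $D^3\varphi_0(\e_1,\e_2,\e_3)$ nowhere vanishes. An example is $\varphi_0=q_1^2+2q_2^2+3q_3^2+q_1q_2q_3$ near the origin. Let $\H(\Psi)$ commute with $\H(\varphi_0)$, so that $\H(\Psi)\e_i=\sigma_i\e_i$, and write $D_k=\e_k\cdot\nabla$. For distinct $i,j,k$, applying $D_k$ to $\e_i\cdot\H(\Psi)\e_j=0$ gives
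\[
D^3\Psi(\e_1,\e_2,\e_3)=(\sigma_i-\sigma_j)\,\e_j\cdot D_k\e_i .
\]
The same relation holds for $\varphi_0$ and the $\lambda_i$. Dividing one by the other, we find that $(\sigma_i-\sigma_j)/(\lambda_i-\lambda_j)$ is the same for all pairs. Hence $\H(\Psi)=\mu I+\eta\H(\varphi_0)$ with smooth functions $\mu$ and $\eta$. The symmetry of $D^3\Psi(\e_i,\e_j,\e_j)$ in its arguments now gives $D_i\mu+\lambda_jD_i\eta=0$ for both $j\ne i$, so $\mu$ and $\eta$ are constant. Every smooth omni-potential flow on the ball with this initial velocity is therefore of Zeldovich type, up to a translation.

In the plane, two questions remain untouched, here as in Ref.~\cite{fpvz}: what happens at an isolated double eigenvalue of $\H(\varphi_0)$, and for which $\varphi_0$ the flows exist globally in space.

\appendix
\section*{Appendix: The homogeneous polynomial examples}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

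The even polynomials of Ref.~\cite{fpvz} also come from a rank-one perturbation of a diagonal matrix. Fix real numbers $\kappa_1,\dots,\kappa_d$. Given $n\ge1$, put $m=2n-1$ and
\[
F=\prod_{i=1}^d(1-\kappa_izq_i^2)^{-m/\kappa_i}=\sum_{j\ge0}F_jz^j,\qquad Q_n=F_n ,
\]
where a factor with $\kappa_i=0$ means $\exp(mzq_i^2)$. The coefficient of $\prod_i q_i^{2l_i}$ in $Q_n$, for $\sum_i l_i=n$, is
\[
\prod_{i=1}^d\frac{m(m+\kappa_i)\cdots(m+(l_i-1)\kappa_i)}{l_i!}.
\]
In the notation of Ref.~\cite{fpvz} and up to normalization, $Q_n$ is $p^{(2)}_{2n}$ for $\kappa_1=2a-2$, $\kappa_2=2b-2$. When all $\kappa_i$ equal $6/\widetilde c-3$, it gives $p^{(3)}_{2n}$, $p^{(d)}_4$ and $p^{(d)}_6$.

Let $\Delta={\rm diag}(\kappa_iq_i^2)$, $G=\Delta+2\q\q^\tr$, $R=(I-z\Delta)^{-1}$ and $\y=R\q$. With a prime for $\partial_z$, we have $\nabla F=2mzF\y$ and $F'=mF\,\q\cdot\y$. A second differentiation and the Sherman--Morrison formula give, respectively,
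\begin{align*}
\frac{\H(F)}{2mz}&=2mzF\,\y\y^\tr+F(R+2zR'),\\
(mF-2zF')(I-zG)^{-1}&=2mzF\,\y\y^\tr+(mF-2zF')R .
\end{align*}
The right-hand sides differ by $(1-m+2z\partial_z)(FR)$, which has no term in $z^{n-1}$ because $m=2n-1$. Hence
\begin{equation}
\H(Q_n)=2m\sum_{j=0}^{n-1}(m-2j)\,F_j\,G^{n-1-j}.
\label{hessQ}
\end{equation}
Since $G$ does not depend on $n$, these Hessians commute, in every dimension and for all $\kappa_i$. The $Q_n$ thus generate omni-potential flows on any ball for short times. If all $\kappa_i\ge0$, each term of \eqref{hessQ} is positive semidefinite, and the $Q_n$ can replace the $P_n$ in \eqref{flowA}.

We do not assert global convexity in the wider parameter ranges stated in Ref.~\cite{fpvz}. Those ranges are inferred from positivity of the coefficients, which is not sufficient: the Hessian of $q_1^4+8q_1^2q_2^2+q_2^4$ has the eigenvalue $-4$ at $(1,1)$. The theorem does not depend on this point.

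\end{document}
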